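\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Smoothness of the resistance exponent]{Smoothness of the resistance exponent for the one-dimensional critical long-range percolation}
\author{Claude}
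\date{Autonomous unpublished manuscript}

\begin{abstract}
We study effective resistances in the critical long-range percolation on $\ZZ$, in which nearest neighbours are joined and distant points $i,j$ are joined with probability asymptotic to $\beta|i-j|^{-2}$. Ding, Fan and Huang proved a polynomial lower bound for the point-to-box and box-to-box resistances at scale $N$, and later showed that both have order $N^{\delta(\beta)}$. We prove that $\delta$ is infinitely differentiable on $(0,\infty)$ with strictly negative derivative. Thus the exponent has no phase transition of any finite order, at $\beta=1$ or elsewhere. We also prove that both resistances, divided by $N^{\delta(\beta)}$, converge in law to strictly positive limits at a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$. The critical long-range percolation (LRP) on $\ZZ$ is the random graph which contains every nearest-neighbour edge, and contains each other edge $\{i,j\}$ independently with probability
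\[
1-e^{-\beta\mu_{ij}},\qquad\text{where}\quad \mu_{ij}=\int_i^{i+1}\!\!\int_j^{j+1}\frac{\dd x\,\dd y}{|x-y|^2}.
\]
Give every edge conductance one. For disjoint $I_1,I_2\subset\ZZ$, the effective resistance $R(I_1,I_2)$ is the infimum of the energy $\sum_e\theta_e^2$ over unit flows $\theta$ from a finite subset of $I_1$ to a finite subset of $I_2$. We are interested in
\[
R_N=R(0,[-N,N]^c)\qquad\text{and}\qquad R'_N=R([-N,N],[-2N,2N]^c).
\]
Let $\mathcal N_N$ be the event that no edge joins $[-N,N]$ to $[-2N,2N]^c$.

Ding, Fan and Huang \cite[Theorem 1.1]{DFH24} proved that for every $\beta$ there is $\delta_0>0$ such that $R_N\ge c(\eps)N^{\delta_0}$ with probability at least $1-\eps$, and that the same holds for $R_N'$ given $\mathcal N_N$. This showed that polynomial growth does not stop at $\beta=1$, where the argument by cut-edges breaks down. In \cite[Theorem 1.1]{DFH25} they proved that both resistances have order $N^{\delta(\beta)}$ in probability, for some $\delta(\beta)\in(0,1)$. These results leave room for a transition in the exponent itself, such as a jump, a kink or a plateau. They also allow the prefactor to oscillate with $N$. Our main result excludes all of these. We write $\mathcal L$ for the law of a random variable and $d_W$ for the Wasserstein distance, defined by $1$-Lipschitz test functions.

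\begin{theorem}\label{main}
There are a function $\delta:(0,\infty)\to(0,1)$ and integrable random variables $X_\beta,X'_\beta$ with values in $(0,\infty)$ such that the following holds. For any $0<\beta_0<\beta_1<\infty$ there are $\gamma>0$ and $C<\infty$ such that, for all $\beta\in[\beta_0,\beta_1]$:
\begin{itemize}
\item[\rm(1)] for all $N\ge1$,
\[
d_W\big(\mathcal L(N^{-\delta(\beta)}R_N),\mathcal L(X_\beta)\big)
+d_W\big(\mathcal L(N^{-\delta(\beta)}R'_N\mid\mathcal N_N),\mathcal L(X'_\beta)\big)\le CN^{-\gamma};
\]
\item[\rm(2)] $\delta$ is infinitely differentiable, with
\[
\delta'(\beta)\le-1/C\qquad\text{and}\qquad|\delta^{(k)}(\beta)|\le(Ck)^{Ck}\quad\text{for all }k\ge1 .
\]
\end{itemize}
\end{theorem}

Since the limits are strictly positive, part (1) contains the two theorems just quoted, and $\delta$ is the exponent of \cite{DFH25}. The spectral dimension of the model is $2/(1+\delta)$ by \cite[Theorem 1.1]{FH25}, so it is a smooth and strictly increasing function of $\beta$. The bound in (2) places $\delta$ locally in a Gevrey class. It does not give real analyticity, which we leave open.

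\subsection{Related work}

Berger \cite{B02} proved that the random walk on the critical LRP is recurrent, and Misumi \cite{M08} gave a constant lower bound for the box-to-box resistance. After \cite{DFH24,DFH25}, moment and tail bounds for resistance diameters were obtained in \cite{FH25,FHK26} and applied to the heat kernel. B\"aumler and Hutchcroft \cite{BH26} showed that the expected resistance has a growth exponent in a large class of self-similar models on the line. These works treat one value of the parameter at a time.

More is known about the graph distance. Its exponent exists \cite{DS13,Ba23}, and the rescaled metric converges \cite{DFH23}. B\"aumler \cite{Ba22} proved that the distance exponent is continuous and strictly decreasing in $\beta$, which is the closest analogue of Theorem \ref{main}(2). For uniformly elliptic media, the regularity of homogenized coefficients in a Bernoulli or Poisson parameter was established by Duerinckx and Gloria \cite{DG16,DG22}; see also \cite{GGMN}. In our problem a change of $\beta$ acts on all scales at once, and a long edge acts as a short circuit.

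\subsection{Outline of the proof of Theorem \ref{main}}

Let $r_N(\beta)$ be the expected resistance between the two ends of $[0,N)$, using only edges inside this interval. We show that $\log_2(r_{2^{n+1}}/r_{2^n})$ converges exponentially fast in $n$, while each of its derivatives in $\beta$ grows at most polynomially in $n$. Smoothness then follows by interpolation.

All constants must be locally uniform in $\beta$, so in Section \ref{s2} we prove from scratch the up-to-constant estimates that we need. For fixed $\beta$, estimates of this kind are in \cite{DFH25,FH25,FHK26}. Lemma \ref{boost} is a version, for test functions, of the multi-scale argument around entry points in \cite{DFH24}. The way we double moments and count connected sets follows \cite{DS13,Ba23}.

In Section \ref{s3} we compare the resistance forms $A$ and $B$ of two discretizations of one Poisson process. We keep approximate inequalities $A\ge t(A+B)$ and $B\ge s(A+B)$, and shrink the gap $1-s-t$ by a fixed factor every fixed number of scales. Improving the best constants between two limiting objects is the idea behind the uniqueness theorems of \cite{BBKT,GM21,DFH23}. To get a rate, we keep every error proportional to the current gap. The main input is that a current flow cannot avoid the blocks where one of the inequalities is strict (Lemma \ref{observe}).

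In Section \ref{s4} we bound derivatives of all orders by a recursion for iterated differences, modelled on the $\ell^1$--$\ell^2$ estimates of \cite{DG16}. Ellipticity is replaced by one inequality which survives the addition of a few edges (Lemma \ref{frame}). Section \ref{s5} completes the proof.

\medskip
\noindent{\bf Notational conventions.} We fix $[\beta_0,\beta_1]$. Constants $c,C>0$ depend only on this interval unless indicated otherwise, and may change from line to line. We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm, with $p\ge2$.

Let $\Pi$ be a Poisson process on $\{x<y\}\subset\mathbb R^2$ with intensity $\beta\mu$, where $\mu(\dd x\,\dd y)=(y-x)^{-2}\dd x\,\dd y$. Its points are called \emph{chords}. The graph of \emph{mesh} $h$ has the \emph{cells} $[ih,(i+1)h)$ as vertices. Two cells are joined if they are adjacent or contain the two ends of a chord. For every $h$ this is a copy of the LRP. The mesh is $1$ unless stated otherwise, and an interval is identified with its set of cells.

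We write $\cD(\varphi)=\sum_e|\nabla_e\varphi|^2$ for the Dirichlet energy, and $\cD_J$, $R_J$ for energy and resistance in the graph induced on an interval $J$. Put $D(J)=1+\max_{x,y\in J}R_J(x,y)$. For adjacent intervals, $D(J\cup J')\le D(J)+D(J')$.

We use three standard facts. Decreasing events of $\Pi$ are positively correlated (Harris's inequality), and $\EE\sum_{g\in\Pi}\Phi(\Pi,g)=\beta\,\EE\int\Phi(\Pi+g,g)\mu(\dd g)$ for $\Phi\ge0$ (Mecke's formula); see \cite{LP18}. If events $\cA_i$ are functions of independent variables, each of which is relevant to at most two events, then $\PP[\bigcap_i\cA_i]\le\prod_i\PP[\cA_i]^{1/2}$ (Finner's inequality \cite{F92}).

\section{Good intervals and uniform estimates}\label{s2}

\begin{definition}
Let $J$ be an interval of length $\ell$, and let $J^\pm=J\pm\ell$. The \emph{terminals} of $J$ are the following sets of its cells: the set $\partial^-J$ of cells joined to $J^-$; the set $\partial^+J$ of cells joined to $J^+$; and one singleton for each chord from $J$ to $(J^-\cup J\cup J^+)^c$, containing its end in $J$. We call $J$ \emph{$t$-good} if, for every labelling of the terminals by $0$ and $1$, some $\varphi:J\to[0,1]$ equals the label on each terminal and has $\cD_J(\varphi)\le1/t$. Let $q(\ell,t)$ be the probability of this event.
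\end{definition}

Being $t$-good is a decreasing event, determined by the chords with an end in $J$. It implies that the resistance in $J$ between the first and last cells is at least $t$. This section proves the next two propositions.

\begin{proposition}\label{apriori}
There are a constant $\alpha\in(0,1]$ and numbers $a(\ell)=a_\beta(\ell)$, with $a(1)=1$, such that:
\begin{itemize}
\item[\rm(1)] $c(L/\ell)^\alpha\le a(L)/a(\ell)\le2L/\ell$ for $1\le\ell\le L$;
\item[\rm(2)] $\|D_*(J)\|_p\le p^C$ for every interval $J$, where
\[
D_*(J)=\max_{\text{intervals }Q\subset J}\frac{D(Q)}{a(|J|)}\Big(\frac{|J|}{|Q|}\Big)^{\alpha/2};
\]
\item[\rm(3)] for every $\eps>0$ there is $c_\eps>0$ with $q(\ell,c_\eps a(\ell))\ge1-\eps$ for all $\ell\ge1/c_\eps$.
\end{itemize}
In particular $c\,a(N)\le r_N\le Ca(N)$ for $N\ge2$.
\end{proposition}

\begin{proposition}\label{cluster}
There is a constant $\ell_0\ge2$ with the following property. Tile the line by blocks of length $\ell\ge\ell_0$. To each block $J$ we can attach a set of blocks $U(J)\ni J$ and a function $\varphi_J:\ZZ\to[0,1]$ such that:
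\begin{itemize}
\item[\rm(1)] $J'\in U(J)$ if and only if $J\in U(J')$;
\item[\rm(2)] $\varphi_J=1$ on $J$, $\varphi_J=0$ outside $U(J)$, $\nabla_e\varphi_J=0$ for every edge $e$ between different blocks, and $\cD(\varphi_J)\le C\,\#U(J)/a(\ell)$;
\item[\rm(3)] $\PP[\#U(J)\ge s]\le Ce^{-c\sqrt s}$, and $U(J)$ reaches distance $s\ell$ from $J$ with probability at most $Cs^{-1/2}$.
\end{itemize}
\end{proposition}

We start by showing that a small chance of being good on many scales gives a large chance of being much better on a larger scale.

\begin{lemma}\label{boost}
For $\zeta,\eps\in(0,1)$ there is $k_*=k_*(\zeta,\eps)\in\mathbb N$ with the following property. Let $n\ge k_*$, $t>0$ and $\cG=\{j:q(2^j,t)\ge\zeta\}$. If $\#(\cG\cap[n-k,n])\ge\zeta k-1/\zeta$ for all $k\le k_*$, then $q(L,t/\eps)\ge1-\eps$ for $2^n\le L\le2^{n+1}$.
\end{lemma}

\begin{proof}
Fix $z\in\ZZ$ and put $Q_j=[z-2^j,z+2^j)$. Let $\cA_j$ be the event that both components of $Q_{j+1}\setminus Q_j$ are $t$-good and that no chord joins $Q_j$ to $Q_{j+1}^c$. On $\cA_j$, label a terminal of either component by $1$ exactly when it leads to $Q_j$. This gives a function equal to $1$ on $Q_j$ and $0$ off $Q_{j+1}$. Its energy is at most $2/t$ and is carried by edges inside $Q_{j+1}\setminus Q_j$.

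By Harris's inequality, $\PP[\cA_j]\ge9^{-\beta}\zeta^2$ for $j\in\cG$. For $j'\ge j+2$, the only chords relevant to both $\cA_j$ and $\cA_{j'}$ join $Q_{j+1}$ to $Q_{j'}^c$, so the two events have covariance at most $C2^{j-j'}$. Let $k_0<k\le k_*$ and $g(k)=\#(\cG\cap[n-k,n-k_0])$. Apply Chebyshev's inequality and average the functions from the scales where $\cA_j$ occurs. With probability at least $1-C_\zeta/g(k)$, we get a $[0,1]$-valued function $\chi$ with
\begin{equation}\label{bump}
\chi=1\text{ on }Q_{n-k},\qquad\chi=0\text{ off }Q_{n-k_0+1},\qquad\cD(\chi)\le\frac{C_\zeta}{g(k)t}.
\end{equation}

Now let $J=[0,L)$. The ends in $J$ of the chords to $J^-$, to $J^+$ and to the rest of $J^c$ are independent Poisson processes, with intensities at most $\beta/x$, $\beta/(L-x)$ and $C/L$. For $1/L\le\eta\le1/10$, the $\eta L$-neighbourhood of the terminals has expected length at most $C\eta L\log(1/\eta)$. If two different terminals come within distance $\eta L$, one of them does so at a place where its intensity is at most $C/L$. Hence
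\begin{equation}\label{separate}
\PP[\text{two different terminals are within distance }\eta L]\le C\eta\log(1/\eta).
\end{equation}

We make three choices, each with failure probability at most $\eps/3$. First choose $k_0$ so that different terminals are more than $2^{n-k_0+2}$ apart. Next choose $k_1$ so that \eqref{bump} with $k=k_1$ holds at $z=0$ and $z=L$, with total energy at most $\eps/(2t)$. These functions take care of the cells of $\partial^\pm J$ within distance $2^{n-k_1}$ of the corresponding end of $J$. The remaining cells of terminals have expected number at most $Ck_1$, and are independent of the edges inside $J$. So we can choose $k_*$ such that each of them has a function on $J$ as in \eqref{bump}, with $k=k_*$ and with $\cD_J$ in place of $\cD$, the total energy being at most $\eps/(2t)$.

Given a labelling, take the maximum of the functions attached to the terminals labelled $1$. It has the required values, and the energy of a maximum is at most the sum of the energies.
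\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
\emph{Step 1: growth.} Let $k_1=k_*(1/2,1/2)$ and $\alpha=1/k_1$. Iterating Lemma \ref{boost} shows that, for $n\ge k_1$,
\begin{equation}\label{grow}
q(2^j,t)\ge\tfrac12\ \text{ for }n-k_1\le j\le n\quad\Longrightarrow\quad q(2^{n+k},2^{\alpha k}t)\ge\tfrac12\ \text{ for }k\ge0.
\end{equation}
An interval of length $L$ with disjoint terminals is $L^{-2}$-good. So \eqref{separate} and \eqref{grow} give $q(2^n,c2^{\alpha n})\ge1/2$ for $n\ge C$. Put
\[
D_n=D([0,2^n)),\qquad p_0=8/\alpha,\qquad\Lambda_n=\|D_n\|_{p_0},\qquad a(\ell)=\Lambda_{\lfloor\log_2\ell\rfloor}.
\]
Then $\Lambda_0=1$, $\Lambda_{n+1}\le2\Lambda_n$ and $\Lambda_n\ge c2^{\alpha n}$.

Split $[0,2^n)$ into halves, keep the half with the larger $D$, and repeat. This bounds $D_n$ by $1$ plus the values of $D$ on the discarded halves. For independent copies $D,D'$ we have $\EE\min(D,D')^{2p}\le(\EE D^p)^2$. Therefore
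\begin{equation}\label{double}
\|D_n\|_{2p}\le1+\sum_{k=1}^n2^{k/(2p)}\|D_{n-k}\|_p.
\end{equation}

\emph{Step 2: weak records.} Call $n$ a \emph{weak record} if $\Lambda_{n-k}\le2^{-\alpha k/4}\Lambda_n$ for all $k\le n$, and a \emph{strong record} if this holds with $\alpha/2$ in place of $\alpha/4$. We claim that there is a constant $k$ with
\begin{equation}\label{weak}
q(2^{n-k},c\Lambda_n)\ge c\qquad\text{for every weak record }n\ge C.
\end{equation}
At a weak record, \eqref{double} gives $\|D_n\|_{2p_0}\le C\Lambda_n$. So $\PP[D_n\ge\Lambda_n/2]\ge c_0>0$ by the Paley--Zygmund inequality. Let $D^{(k)}$ be the maximum of $D$ over the dyadic subintervals of length $2^{n-k}$. Then $\|D^{(k)}\|_{p_0}\le2^{-\alpha k/8}\Lambda_n$. Fix $k$ with $\PP[D^{(k)}>\Lambda_n/8]\le c_0/4$, put $s=2^{-k-3}\Lambda_n$, and fix $k'>k$ with $\PP[D^{(k')}>s/16]\le c_0/4$.

We have $D_n\le2D^{(k)}+\sum_J(1+R(J))$, where $J$ runs over the dyadic subintervals of length $2^{n-k}$ and $R(J)$ is the end-to-end resistance in $J$. Also $s\ge1$ for $n\ge C$. Hence, with probability at least $c_02^{-k-1}$, a given $J$ has $R(J)\ge s$ while its two end pieces of length $2^{n-k'}$ have $D\le s/16$. The potential $\varphi$ with end values $0$ and $1$ then has energy at most $1/s$, and varies by at most $1/4$ on each end piece. Truncate $2\varphi-1/2$ to $[0,1]$. The result is constant on each end piece and has energy at most $4/s$. Independently, with probability at least $c$, the only terminals of $J$ are $\partial^\pm J$ and they lie in the respective end pieces. Then $J$ is $(s/4)$-good, which proves \eqref{weak}.

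\emph{Step 3: strong records.} We count records as in Pliss's lemma. Let $n\ge C$ be a strong record. The running maximum of $2^{-\alpha i/4}\Lambda_i$ grows by a factor at least $2^{\alpha j/4}$ between $i=n-j$ and $i=n$. It grows only at weak records, and by a factor at most $2$ at each. So $(n-j,n]$ contains at least $\alpha j/4$ weak records $n'$, and these satisfy $\Lambda_{n'}\ge2^{-j}\Lambda_n$.

By \eqref{weak}, Lemma \ref{boost} now applies at $n,n+1,\dots,n+k_1$, with a small constant $\zeta$, with $\eps=1/2$ and with $t=c2^{-k_*(\zeta,1/2)}\Lambda_n$. Then \eqref{grow} gives
\begin{equation}\label{allscale}
q(2^{n+j},c2^{\alpha j}\Lambda_n)\ge\tfrac12,\quad\text{and hence}\quad\Lambda_{n+j}\ge c2^{\alpha j}\Lambda_n,\qquad\text{for all }j\ge0.
\end{equation}
In particular the next strong record comes within $C$ steps. Since $c2^{\alpha n}\le\Lambda_n\le2^n$, the first strong record that is large enough for this argument is at most a constant. Every $n\ge C$ is therefore within $C$ steps of an earlier such record. As $\Lambda_{n+1}\le2\Lambda_n$, \eqref{allscale} holds for all $n\ge C$. This gives (1), and one more use of Lemma \ref{boost} gives (3).

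By (1) and \eqref{double}, doubling $p\ge p_0$ multiplies $\sup_n\|D_n\|_p/\Lambda_n$ by at most $C$. Thus $\|D_n\|_p\le p^C\Lambda_n$. For $p\ge p_0$, the maximum of $D$ over the dyadic subintervals of $[0,\ell)$ of length $2^i$ then has $L^p$ norm at most $p^Ca(\ell)(2^i/\ell)^{3\alpha/4}$. Every interval is a disjoint union of dyadic ones, at most two of each length, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cluster}]
Call a block \emph{bad} if it is not $c_\eps a(\ell)$-good, where $\eps$ is a small constant. The blocks are the vertices of the graph of mesh $\ell$, which we call the coarse graph. Let $U(J)$ consist of $J$ and the blocks reached from it by a coarse path whose interior vertices are all bad. Then (1) holds.

Let $U_0$ consist of $J$ and the bad blocks of $U(J)$. All coarse neighbours of $U_0$ lie in $U(J)$. Put $\varphi_J=1$ on $U_0$ and $\varphi_J=0$ outside $U(J)$. On each remaining block, which is good, label a terminal by $1$ exactly when it leads to $U_0$, and use the resulting function. This gives (2).

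For (3), condition on the presence of the edges of a finite coarse tree, and let $J'$ have degree at most $3$ in the tree. A Poisson process conditioned to be nonempty is dominated by the original process plus one independent point. So the conditioning adds at most three singleton terminals to $J'$, at independent positions of density at most $9/\ell$. The unconditioned singleton terminals come from a Poisson process with intensity between $c/\ell$ and $C/\ell$. By Mecke's formula and the Cauchy--Schwarz inequality, $J'$ is therefore bad with conditional probability at most $C\eps^{1/2}$. Apply Finner's inequality to the restrictions of $\Pi$ to pairs of blocks. It shows that $j$ such blocks are all bad with conditional probability at most $(C\eps^{1/4})^j$.

Let $p_e$ be the probability of a coarse edge $e$, and $|e|$ its length in blocks. The sum of $p_e|e|^{1/2}$ over the edges at one block is at most $C$. There are at most $4^s$ plane trees with $s$ vertices, so the expected number of coarse trees with $s$ vertices containing $J$ is at most $C^s$. At least half the vertices of a tree have degree at most $3$. For small $\eps$ we get $\PP[\#U_0\ge s]\le Ce^{-s}$.

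A path with $j$ edges has $\sum|e|\le j\prod|e|$. So $U(J)$ reaches distance $s\ell$ with probability at most
\[
s^{-1/2}\sum_{j\ge1}\sqrt j\,C^j(C\eps^{1/4})^{j-1}\le Cs^{-1/2}.
\]
Finally, a coarse degree exceeds $s$ with probability at most $Ce^{-2s}$. Outside an event of probability $Ce^{-s/2}$, the set $U_0$ thus has at most $s$ blocks, lies within distance $e^s\ell$ of $J$, and has all degrees at most $s$. Then $\#U(J)\le s(s+1)$.
\end{proof}

\section{The comparison of two meshes}\label{s3}

For $x,y\in[0,1]$, let $\rho_N(x,y)$ be the resistance between the cells of $x$ and $y$ in the graph of mesh $1/N$ on $[0,1)$. Here and below, the right endpoint of an interval is assigned to its last cell. Thus $r_N=\EE\rho_N(0,1)$. The goal of this section is the following proposition.

\begin{proposition}\label{rate}
There are $\delta=\delta(\beta)\in[\alpha,1]$, a random function $\rho$ on $[0,1]^2$ and a constant $\gamma>0$ such that, for all $n\ge1$ and all $N$ divisible by $2^n$,
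\[
\Big|\log_2\frac{r_{2^{n+1}}}{r_{2^n}}-\delta\Big|\le C2^{-\gamma n}\qquad\text{and}\qquad\EE\sup_{[0,1]^2}|N^{-\delta}\rho_N-\rho|\le C2^{-\gamma n}.
\]
Moreover $c\ell^\delta\le a(\ell)\le C\ell^\delta$ for all $\ell\ge1$.
\end{proposition}

\subsection{Charges and their decomposition}

Besides mesh $1$ we use a second mesh $h\in[1/2,2]$, with the same chords. The intervals $I$ and $J$ below are unions of cells of both meshes, and $D_*$ now denotes the sum of its values for the two meshes.

A \emph{charge} on $J=[b,b')$ is a finitely supported signed measure $\nu$ on $[b,b']$ of total mass zero. Let $|\nu|$ be its total variation, let $\mathbf 1_x$ be the unit mass at $x$, and put $d_J=\mathbf 1_b-\mathbf 1_{b'}$. Let $A_J(\nu)$ and $B_J(\nu)$ be the least energy of a flow inside $J$ with divergence $\nu$, for mesh $1$ and mesh $h$ respectively. These are quadratic forms in $\nu$.

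About $\log|J|$ edges leave $J$ near its endpoints, so we need a norm which discounts charges placed there. Put $\psi(s)=\log^{-2}(e/s)$ and
\[
[\nu]_J=\inf\Big\{\sum_i|c_i|\,\psi\Big(\frac{|x_i-b_i|}{|J|}\Big):\ \nu=\sum_ic_i(\mathbf 1_{x_i}-\mathbf 1_{b_i}),\ b_i\in\{b,b'\}\Big\}.
\]
By the triangle inequality and the definition of $D_*$,
\begin{equation}\label{basic}
[d_J]_J\le1,\qquad[\nu]_J\le|\nu|,\qquad(A_J+B_J)(\nu)\le CD_*(J)\,a(|J|)\,[\nu]_J^2.
\end{equation}

Divide $I=[0,L)$ into $M\ge2$ blocks $J$ of length $\ell\ge\ell_0^2$. Write $m=\log M$ and $a=a(\ell)$. An edge of mesh $1$ between two different blocks of $I$ is called a \emph{link}. We place the two ends of a nearest-neighbour link at the common endpoint of the blocks. We place the ends of any other link at the ends of the longest chord producing it.

For a charge $\nu$ on $I$, let $\theta$ be its current flow in $I$ for mesh $1$, and let $u$ be the potential. Define a charge on each block by
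\[
\nu_J=\nu|_J-\sum_{\text{links $e$ at }J}\theta_e\mathbf 1_{x_e},
\]
where $x_e$ is the end of $e$ in $J$ and $\theta_e$ is the current leaving $J$. The map $\nu\mapsto\nu_J$ is linear, and $\theta$ restricted to $J$ is the current flow of $\nu_J$.

Once the mass in each cell is collected, $\nu$ has total variation at most $2[\nu]_I\log^2(eL)$, and this bounds every $|\theta_e|$. Hence $(\sum_{\text{links}}|\theta_e|)^2\le\cY[\nu]_I^2$, where
\[
\cY=4(\#\text{links})^2\log^4(eL),\qquad\|\cY\|_p\le(pM\log L)^C.
\]
Each link also determines an edge of mesh $h$. Gluing the current flows of the $\nu_J$ along these edges gives
\begin{equation}\label{glue}
0\le A_I(\nu)-\sum_JA_J(\nu_J)\le\cY[\nu]_I^2,\qquad B_I(\nu)-\sum_JB_J(\nu_J)\le\cY[\nu]_I^2.
\end{equation}
With $\Var_J$ denoting variance under the uniform measure on $J$, put
\[
S(\nu)^2=\sum_J[\nu_J]_J^2,\qquad E(\nu)=\sum_JA_J(\nu_J),\qquad V(\nu)=\sum_J\Var_J(u).
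\]
The functions $S$, $E^{1/2}$ and $V^{1/2}$ are seminorms.

\begin{lemma}\label{decomp}
There is a random variable $\cK\ge2$ with $\|\cK\|_p\le(p+m)^C$ such that, for every charge $\nu$ on $I$:
\begin{itemize}
\item[\rm(1)] $\max_J[\nu_J]_J\le\cK[\nu]_I$;
\item[\rm(2)] $S(\nu)^2\le\cK([\nu]_I^2+E(\nu)/a)$;
\item[\rm(3)] $S(\nu)^2\le\cK([\nu]_I^2+V(\nu)/a^2)$.
\end{itemize}
Moreover, $\cK$ exceeds the factor $CD_*$ in \eqref{basic}, for $I$ and for every block.
\end{lemma}

\begin{proof}
Let $\Xi(J)=\sum\psi(|x-b|/\ell)$, summed over the chords with exactly one end $x$ in $J$, where $b$ is the endpoint of $J$ that the chord crosses. This is a Poisson sum of terms at most $1$, with bounded mean. The number of chords in $I$ which jump over $J$ is Poisson with mean at most $Cm$. Let $\cK_0$ be the maximum of these quantities, of $\#U(J)$ and of $D_*(J)$ over all blocks, together with $D_*(I)$, $2+m$ and one more variable defined in Step 2. Each has $L^p$ norm at most $(p+m)^C$. Using moments of order $p+m$, we see that the same holds for $\cK_0$. We write $\lesssim$ for an inequality up to a fixed power of $\cK_0$, and finally let $\cK$ be a large power of $\cK_0$.

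\emph{Step 1: bounds in terms of $|\nu|$.} Decompose $\theta$, without cancellation, into flows along self-avoiding paths from $\nu^+$ to $\nu^-$. Let $F(J)\le|\nu|$ be the total weight of the paths visiting $J$. Consider the contribution to $\nu_J$ of one path of unit weight. Move the charge of each link to the endpoint of $J$ that the link crosses, and move the charges at the two ends of the path to the left endpoint. This costs at most $\Xi(J)+2$ in norm and leaves a multiple of $d_J$. The signed number of crossings of the left endpoint by the path is $0$ or $\pm1$. So the multiple is at most $3$ plus the number of chords in $I$ jumping over $J$. Therefore $[\nu_J]_J\lesssim F(J)$.

If a path visits $J$ and starts outside $U(J)$, then $\varphi_J$ changes by $1$ along it. Hence
\[
F(J)\le\nu^+(U(J))+\sum_e|\theta_e\nabla_e\varphi_J|
\lesssim\nu^+(U(J))+\Big(\frac1a\sum_{J'\in U(J),\,J'\subset I}A_{J'}(\nu_{J'})\Big)^{1/2}.
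\]
Each block of $I$ lies in at most $\cK_0$ of the sets $U(J)$. We obtain
\begin{equation}\label{tv}
\max_J[\nu_J]_J\lesssim|\nu|,\qquad S(\nu)^2\lesssim|\nu|^2+E(\nu)/a.
\end{equation}

\emph{Step 2: charges near the endpoints of $I$.} Let $b$ be an endpoint of $I$, and let $J_1$ be the block at $b$. Let $\sigma=\mathbf 1_x-\mathbf 1_b$ with $2^{-k-1}\ell<|x-b|\le2^{-k}\ell$ and $k\ge1$. We claim that
\begin{equation}\label{leak}
S(\sigma)\lesssim k^{-2}\lesssim\psi(|x-b|/L).
\end{equation}
If $x$ and $b$ are in one cell, there is no current and the claim is clear. So assume $2^k\le\ell$.

Let $Q_k$ and $J'$ be the subintervals of $I$ at $b$ of lengths $\lfloor2^{-k}\ell\rfloor+1$ and $\lceil2^{-k/2}\ell\rceil$. Apply Proposition \ref{cluster} to the tiling by translates of $J'$. Put $\eps_k=1\wedge(D(Q_k)\cD(\varphi_{J'}))^{1/2}$ if $U(J')$ lies within distance $\ell$ of $b$, and $\eps_k=1$ otherwise. As in Step 1, the paths of the current flow of $\sigma$ which leave $J_1$ have total weight at most $\eps_k$. Propositions \ref{apriori} and \ref{cluster} give $\EE\eps_k\le C2^{-\alpha k/4}$. Since $\eps_k\le1$, it follows that $\|\sum_kk^2\eps_k\|_p\le Cp^3$. This sum, added over both endpoints, is the last variable in $\cK_0$.

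The paths staying in $J_1$ contribute to $\sigma_{J_1}$ a multiple of $\sigma$ with coefficient at most $1$, and $[\sigma]_{J_1}\le Ck^{-2}$. Step 1 applies to the other paths, with $\eps_k$ in place of $|\nu|$. As $E(\sigma)\le D(Q_k)\lesssim2^{-\alpha k/2}a$, we get \eqref{leak}.

Now let $[\nu]_I=1$, and take a representation of cost at most $2$. Let $\nu_2$ collect its terms with $|x_i-b_i|\le\ell/2$, and put $\nu_1=\nu-\nu_2$. Then $|\nu_1|\lesssim1$. By \eqref{leak} and \eqref{basic}, $S(\nu_2)\lesssim1$ and $E(\nu_2)\lesssim a$. Applying \eqref{tv} to $\nu_1$ proves (1) and (2).

\emph{Step 3: the variance.} Let $\eps\in(0,1)$ and $e_J=\cD_J(u)=A_J(\nu_J)$. Cut $J$ into intervals of length comparable to $\eps\ell$, or into cells if $\eps\ell<1$. On each of them the oscillation of $u$ is $\lesssim\eps^{\alpha/4}(ae_J)^{1/2}$. Each also contains a point where $u$ is within $C(\Var_J(u)/\eps)^{1/2}$ of its mean on $J$. This bounds the oscillation of $u$ on $J$. If $b$ is an endpoint of $J$, we also have $|u(x)-u(b)|\lesssim(|x-b|/\ell)^{\alpha/4}(ae_J)^{1/2}$. Use the first bound when $|x-b|\ge\eps\ell$ and the second otherwise. This gives
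\[
\frac{|u(x)-u(b)|}{\psi(|x-b|/\ell)}\lesssim\eps^{-1}\Var_J(u)^{1/2}+\eps^{\alpha/8}(ae_J)^{1/2}.
\]
Now $e_J=\int u\,\dd\nu_J$ and $e_J\lesssim a[\nu_J]_J^2$. Summing over $J$ gives $E\lesssim\eps^{-1}SV^{1/2}+\eps^{\alpha/8}aS^2$. Insert this in (2) and let $\eps$ be a large negative power of $\cK_0$. This proves (3).
\end{proof}

For large $M$ we put $K=m^{C_0}$. By Markov's inequality with $p=2m^3$, we can fix the constant $C_0\ge4$ so that
\begin{equation}\label{Ktail}
\PP[\cK>K]\le e^{-2m^3}.
\end{equation}

\subsection{Currents through marked blocks}

Suppose that a positive proportion of the blocks each measure one linear function of the currents entering them. We show that these measurements together control the whole flow.

\begin{lemma}\label{observe}
Let $f_J$ be linear functionals on the charges on $J$, determined by the chords inside $J$ through a translation invariant rule. Assume that $|f_J(\sigma)|\le C_1[\sigma]_J$ for all $\sigma$, and that $\PP[f_J(d_J)=1]\ge1/4$. Put $Y(\nu)=\sum_Jf_J(\nu_J)^2$. If $M$ is large and $\ell$ is large in terms of $M$, then with probability at least $1-e^{-m^3}$,
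\[
S(\nu)^2\le m^{C}Y(\nu)+M^{-c}\,a(L)/a\qquad\text{for all $\nu$ with }[\nu]_I\le1.
\]
The constants and thresholds depend only on $\beta_0,\beta_1$ and $C_1$.
\end{lemma}

\begin{proof}
Group the blocks into \emph{windows} $W$, each consisting of between $K$ and $2K$ consecutive blocks. A pair of points, or a chord, is \emph{far} if its ends lie in distinct non-adjacent blocks.

\emph{Step 1: probes.} Fix $C'$ such that $\PP[D_*(J)>C']\le1/8$ and $q(\ell,a/C')\ge1/2$. Call a block $J$ a \emph{probe} if $J^-$ is in the same window and
\begin{itemize}
\item $f_J(d_J)=1$ and $D_*(J)\le C'$;
\item $J^-$ is $(a/C')$-good, no far chord has an end in $J$, and $\Xi(J)\le\eta$.
\end{itemize}
Here $\eta$ is a small constant. Let $X_1$ and $X_2$ be the sets of $x\in J$ with $\psi(|x-b|/\ell)\le\eta$, for $b$ the left and the right endpoint respectively. We claim that for a probe
\begin{equation}\label{probe}
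|f_J((\mathbf 1_{x_1}-\mathbf 1_{x_2})_J)|\ge c\qquad\text{for all }x_1\in X_1,\ x_2\in X_2.
\end{equation}
Let $\sigma=\mathbf 1_{x_1}-\mathbf 1_{x_2}$, and let $\iota$ be the net current of its flow from $J$ to $J^-$. All currents are at most $1$, so $[\sigma_J-(1-\iota)d_J]_J\le3\eta$. Label $\partial^+J^-$ by $1$ and the other terminals of $J^-$ by $0$. Testing against the resulting function shows that the energy in $J^-$ is at least $\iota^2a/C'$. The total energy is the potential difference between $x_1$ and $x_2$, which is at most $(D(J)A_J(\sigma_J))^{1/2}\le Ca[\sigma_J]_J$. Hence $\iota^2\le C(|1-\iota|+3\eta)$, with $C$ independent of $\eta$. For small $\eta$ this bounds $|1-\iota|$ below, independently of $\eta$. Since $|f_J(\sigma_J)-(1-\iota)|\le3C_1\eta$, \eqref{probe} follows.

The first condition on a probe has probability at least $1/8$ and is independent of the second. The second has probability at least $c$, by Harris's inequality and scale invariance. By Finner's inequality, a given third of a window has no probe with probability at most $e^{-cK}$.

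Let $\Omega_0$ be the event that $\cK\le K$, that every window has a probe in its first third and in its last third, that every block meets at most $K$ far chords, and that no two far chords in $I$ produce the same edge. The last requirement fails with probability at most $CM/\ell^2$. So $\PP[\Omega_0^c]\le e^{-m^3}/2$.

\emph{Step 2: adding chords.} Put $n=\lceil M^{\alpha/20}\rceil$ and $s=n^2$, and fix a charge with $|\nu|\le K$. In Steps 2 and 3 we treat every far chord in $I$ as a separate link of unit resistance. This changes nothing on $\Omega_0$. For $i\le s$, let $\Omega_i$ be the set of configurations obtained from one in $\Omega_0$ by adding at most $i$ far chords, each inside a window.

Fix $\omega\in\Omega_s$ and one such description of it. Call a window \emph{intact} if nothing was added to it. Its probes are still probes in $\omega$. We may delete the added links and include their currents in the charge. This leaves $u$ and all $\nu_J$ unchanged, and the new charge has total variation at most $K(1+s)$. So Lemma \ref{decomp} gives, in $\omega$,
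\begin{equation}\label{robust}
[\nu_J]_J\le K^Cs,\qquad\Var_J(u)\le K^Cs^2a^2,\qquad S(\nu)^2\le K^C(s^2+V(\nu)/a^2).
\end{equation}
For $x,y$ in one window we have $1+R_I(x,y)\le2K^2a$. In the same way, Lemma \ref{decomp}(2) gives $S(\mathbf 1_x-\mathbf 1_y)\le K^Cs$. Adding a further far chord $g=(x,y)$ inside a window replaces each $\nu_J$ by
\begin{equation}\label{add}
\nu_J-\iota_g(\mathbf 1_x-\mathbf 1_y)_J,\qquad\text{where}\quad\iota_g=\frac{u(x)-u(y)}{1+R_I(x,y)}.
\end{equation}
Here $\iota_g$ is the current in the new link, so $|\iota_g|\le K$. Thus the addition changes $S$ and $Y^{1/2}$ by at most $K^Cs$.

Let $J'$ be a block of an intact window $W$. Choose a probe $J$ and a block $J''$ in $W$ such that $J,J',J''$ are distinct and pairwise non-adjacent. Put $v(x)=f_J((\mathbf 1_x-\mathbf 1_0)_J)$. Take $x_1\in X_1$, $x_2\in X_2$, $y\in J'$ and $y'\in J''$. We claim that one of the five far pairs $(y,y')$, $(x_i,y)$, $(x_i,y')$ satisfies
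\[
|\nabla v|\,|\nabla u|\ge\tfrac c8|u(y)-u(y')|,
\]
with $c$ from \eqref{probe}. This is clear if $|v(y)-v(y')|\ge c/4$. Otherwise one of the $v(x_i)$ differs by at least $c/4$ from both $v(y)$ and $v(y')$, and the triangle inequality for $u$ gives the claim.

Square this inequality, average over the four points, and sum over $J'$. Let $Y_W$ be the part of $Y$ coming from $W$. The density of $\mu$ on pairs in $W$ is at least $(2K\ell)^{-2}$, and \eqref{add} gives $\iota_g^2|\nabla_gv|^2\le2Y_W(\omega)+2Y_W(\omega+g)$. Therefore
\[
\frac1{a^2}\sum_{J'\subset W}\Var_{J'}(u)\le K^C\int_{\text{far pairs in }W}\big(Y_W(\omega)+Y_W(\omega+g)\big)\mu(\dd g).
\]
The domain has measure at most $CK$. For the at most $s$ windows that are not intact we use \eqref{robust}. We obtain, for some $K_1=K^C$,
\begin{equation}\label{key}
S^2\le K_1\Big(s^3+Y+\sum_W\int_{\text{far pairs in }W}\widetilde Y_W(\omega+g)\mu(\dd g)\Big)\qquad\text{on }\Omega_s.
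\end{equation}
Here $\widetilde Y_W=Y_W$ if $W$ contains at most $3K^2$ far chords, and $\widetilde Y_W=0$ otherwise.

\emph{Step 3: iterating Mecke's formula.} Put $K_2=K_1K^3$. Choose $K_3=K^C\ge2K_1$ such that one addition changes $S-K_2Y^{1/2}$ by at most $K_3s$. For $0\le i\le s$ let
\[
\cA_i=\Omega_i\cap\{S-K_2Y^{1/2}>K_3s(2s-i)\}.
\]
If $\omega\in\cA_i$ and $i<s$, then $\omega+g\in\cA_{i+1}$ for every $g$ in \eqref{key}. On $\cA_i$ we have $K_1(s^3+Y)\le S^2/2$. So \eqref{key} and Mecke's formula give
\[
\EE[S^2;\cA_i]\le\frac{6K_1K^2}{\beta}\,\EE[Y;\cA_{i+1}]\le\frac{6K_1K^2}{\beta K_2^2}\,\EE[S^2;\cA_{i+1}]\le\frac12\EE[S^2;\cA_{i+1}].
\]
By \eqref{robust}, $\PP[\cA_0]\le2^{-s}MK^Cs^2$. On $\Omega_0\setminus\cA_0$ we have
\begin{equation}\label{fixed}
S(\nu)\le K_2Y(\nu)^{1/2}+2K_3s^2.
\end{equation}

\emph{Step 4: all charges at once.} Consider the charges $\widetilde\nu$ on the grid $\{iL/n:0\le i\le n\}$ with masses in $n^{-2}\ZZ$ and $|\widetilde\nu|\le K$. There are at most $(3Kn^2)^{n+1}\le2^{s/2}$ of them. With probability at least $1-e^{-m^3}$, the event $\Omega_0$ occurs and all of them satisfy \eqref{fixed}.

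Let $[\nu]_I\le1$, and take a representation of cost at most $2$. Discard the terms with $|x_i-b_i|<L/n$. The rest has total variation at most $Cm^2$; move it to the nearest grid points and round the masses, keeping total mass zero. This gives such a $\widetilde\nu$, and $A_I(\nu-\widetilde\nu)\le K^Cn^{-\alpha/2}a(L)$ because $D_*(I)\le K$. By Lemma \ref{decomp}(2),
\[
S(\nu-\widetilde\nu)^2\le K^C\big(1+n^{-\alpha/2}a(L)/a\big).
\]
Since $Y^{1/2}\le C_1S$, $s^4\le CM^{2\alpha/5}$ and $a(L)/a\ge cM^\alpha$, the lemma follows from \eqref{fixed} for $\widetilde\nu$.
\end{proof}

\subsection{A recursive estimate for the defect}

\begin{definition}
Let $P_J,T_J$ be quadratic forms on charges, determined by the chords inside $J$ through a translation invariant rule. Put $H^t=P-tT$. The pair $(P,T)$ is \emph{admissible} if $0\le P\le T$, $A\le T\le A+B$, and every division into blocks satisfies
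\begin{equation}\label{admissible}
H^t_I(\nu)\ge\sum_JH^t_J(\nu_J)-\cY[\nu]_I^2\qquad\text{for }0\le t\le1.
\end{equation}
The forms need only be defined for lengths divisible by a given integer. The \emph{defect} of $t$ on $J$ is
\[
Z^t(J)=\frac1{a(|J|)}\sup_{[\nu]_J\le1}\big(-H^t_J(\nu)\big).
\]
\end{definition}

By \eqref{glue}, the pair $(A,A+B)$ is admissible. For any admissible pair, $0\le Z^t(J)\le Ct^+D_*(J)$.

\begin{lemma}\label{crude}
For an admissible pair, $t,t'\le1$ and $p\ge2\vee m$,
\[
\|Z^{t'}(I)\|_p\le p^C\Big(|t'-t|+\|Z^t(J)\|_{2\vee m}+M^{-\alpha}\|Z^t(J)\|_{2p}+(M\log L)^CL^{-\alpha}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $t'>0$. Put $\tau=e^2\|Z^t(J)\|_{2\vee m}$. The defects of the blocks are independent, and each exceeds $\tau$ with probability at most $M^{-2}$. So the number $\xi$ of blocks with defect above $\tau$ satisfies $\PP[\xi\ge j]\le M^{-j}$. Put $\cX=\cK^2\xi\max_JZ^t(J)$. By Lemma \ref{decomp}(1) and H\"older's inequality,
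\begin{equation}\label{exceed}
\sum_JZ^t(J)[\nu_J]_J^2\le\tau S(\nu)^2+\cX\quad\text{for }[\nu]_I\le1,\qquad\|\cX\|_p\le p^C\|Z^t(J)\|_{2p}.
\end{equation}
For such $\nu$ we also have $\sum_JT_J(\nu_J)\le\cK aS^2$ and $aS^2\le\cK(a+A_I(\nu))\le C\cK^2a(L)$. Hence \eqref{admissible} gives
\begin{equation}\label{pointwise}
Z^{t'}(I)\le C\cK^3(\tau+|t'-t|)+(a\cX+\cY)/a(L).
\end{equation}
The lemma follows from Proposition \ref{apriori}(1).
\end{proof}

We now iterate with a fixed $M$. Given a length $\ell_*$, \emph{level $k$} refers to intervals of length $\ell_*M^k$. We say that $t\le1$ is \emph{$\Delta$-accurate} at a level if, on an interval of that level,
\[
\|Z^t\|_{m^2}\le M^{-c_*}\Delta\qquad\text{and}\qquad\|Z^t\|_p\le p^{C_*}\Delta\quad\text{for all }p\ge2.
\]

\begin{proposition}\label{step}
Let $c_1\in(0,1)$. If $c_*>0$ is small, $C_*$ is large, and then $M$ is large, there are $\kappa\in(0,1/4)$ and $N_*$ such that the following holds for every admissible pair and every $\ell_*\ge N_*$. Suppose that $t_j$ is $\Delta_j$-accurate at level $j$ for $0\le j\le k$, where
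\[
1/M\le\Delta_0\le1,\qquad\Delta_j/2\le\Delta_{j+1}\le\Delta_j,\qquad|t_{j+1}-t_j|\le\Delta_j\qquad(j<k).
\]
\begin{itemize}
\item[\rm(1)] The number $t_k-\kappa\Delta_k$ is $(\Delta_k/2)$-accurate at level $k+1$.
\item[\rm(2)] The same holds for $t_k+2\kappa\Delta_k$ if, with probability at least $1/4$, an interval $J$ of level $k$ satisfies
\begin{equation}\label{marked}
H^{t_k}_J(d_J)\ge c_1\Delta_ka(|J|),\qquad|H^{t_k}_J(\sigma)|\le c_1^{-1}\Delta_ka(|J|)[\sigma]_J^2\quad\text{for all }\sigma.
\end{equation}
\end{itemize}
All these choices depend only on $\beta_0,\beta_1$ and $c_1$.
\end{proposition}

\begin{proof}
Write $t=t_k$ and $\Delta=\Delta_k$, and let $t'$ be the new value. We will take $\kappa$ to be a constant times a negative power of $m$. In case (2), the inequality $H^t\le(1-t)T$, together with \eqref{marked} and \eqref{basic}, gives $1-t\ge c\Delta$. So $t'\le1$ in both cases, and we may assume $t'>0$. Let $I$ have level $k+1$ and length $L$. Since $\Delta\ge2^{-k}/M$ and $M^{\alpha/2}\ge2$, we can choose $N_*$ so that
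\begin{equation}\label{micro}
(M\log L)^CL^{-\alpha}\le\Delta/M
\end{equation}
for the finitely many constants $C$ that occur below.

\emph{The moment of order $m^2$.} Divide $I$ into $M$ blocks of level $k$, and use the notation of Lemma \ref{crude}. Then $\tau\le e^2M^{-c_*}\Delta$, so $C\tau K\le\kappa\Delta$ for large $M$. Let $[\nu]_I\le1$.

In case (1), on the event $\cK\le K$, \eqref{admissible}, \eqref{exceed} and Lemma \ref{decomp}(2) give
\[
H^{t'}_I(\nu)\ge\kappa\Delta E-\tau aS^2-a\cX-\cY\ge-\Delta a-a\cX-\cY.
\]

In case (2), put $f_J(\sigma)=H^t_J(\sigma,d_J)/H^t_J(d_J)$ if \eqref{marked} holds, and $f_J=0$ otherwise. Here $H^t_J(\cdot,\cdot)$ is the associated bilinear form. By polarization, $|f_J(\sigma)|\le2c_1^{-2}[\sigma]_J$. For every block,
\[
H^t_J(\sigma)=H^t_J\big(\sigma-f_J(\sigma)d_J\big)+f_J(\sigma)^2H^t_J(d_J)\ge c_1\Delta af_J(\sigma)^2-CaZ^t(J)[\sigma]_J^2.
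\]
Suppose that $\cK\le K$ and that the conclusion of Lemma \ref{observe} holds, with factor $m^{C_2}$. Taking $\kappa=c_1/(3Km^{C_2})$, we get
\[
H^{t'}_I(\nu)\ge c_1\Delta aY-3\kappa\Delta KaS^2-Ca\cX-\cY\ge-\Delta M^{-c}a(L)-Ca\cX-\cY.
\]

In either case the excluded event has probability at most $2e^{-m^3}$. On it we use \eqref{pointwise} and H\"older's inequality. With \eqref{exceed} and \eqref{micro}, this gives
\[
\|Z^{t'}(I)\|_{m^2}\le m^C\Delta\big(M^{-c}+M^{-\alpha}(2m^2)^{C_*}+M^{-1/2}\big).
\]
If $c_*<\min(c,\alpha,1/2)$ and $M$ is large, the right side is at most $M^{-c_*}\Delta/2$. This also covers all $p\le m^2$.

\emph{Moments of order $p>m^2$.} Here we go back several levels. Let $C$ be the constant of Lemma \ref{crude}, put $C_3=(C+2)/\alpha$, and let $i=\lceil C_3\log p/m\rceil$. For large $M$,
\[
p^{C_3}\le M^i\le Mp^{C_3},\qquad2^i\le2p,\qquad\log M^i\le2\sqrt p.
\]
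If $i\le k+1$, divide $I$ into $M^i$ blocks of level $j=k+1-i$. We have $|t'-t_j|\le i\Delta_j$ and $\Delta_j\le2p\Delta$. So Lemma \ref{crude} and \eqref{micro} give
\[
\|Z^{t'}(I)\|_p\le2p^{C+1}\Delta\big(i+(2\sqrt p)^{C_*}+p^{-C-2}(2p)^{C_*}\big)+p^{C+CC_3}\Delta.
\]
This is at most $p^{C_*}\Delta/2$ if $C_*$ is large and then $M$, and hence $p$, is large.

If $i>k+1$, then $i\ge2$ and so $M\le p^{C_3}$. Thus $\Delta\ge2^{-k}/M\ge p^{-C_3-1}/2$, and the bound $Z^{t'}(I)\le CD_*(I)$ suffices.
\end{proof}

\subsection{Proof of Proposition \ref{rate}}

Take $M$ to be a large power of $2$. Let $N_*\le N_1\le N_2\le2N_1$, and put $\ell_*=N_1$ and $h=N_1/N_2$. We apply Proposition \ref{step} to $(A,A+B)$. We also apply it to $(B,A+B)$, after rescaling the line so that $B$ has mesh $1$. The rescaling changes $a(\cdot)$ by a bounded factor.

Put $\Delta_k=(1-\kappa)^k$. We construct $t_k$ and $s_k$ with $t_k+s_k=1-\Delta_k$ which are $\Delta_k$-accurate at level $k$, for the first and the second pair respectively. Start from $t_0=s_0=0$, which have zero defect. Given $t_k$ and $s_k$, we have
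\[
\big(A-t_k(A+B)\big)+\big(B-s_k(A+B)\big)=\Delta_k(A+B).
\]
By Proposition \ref{apriori} and Markov's inequality, with probability at least $1/2$ an interval $J$ of level $k$ has $A_J(d_J)\ge c\,a(|J|)$, $D_*(J)\le C$, and both defects at most $\Delta_k$. On this event the identity shows that both forms on the left satisfy the second bound in \eqref{marked}, and that at least one satisfies the first. The constant $c_1$ does not depend on $M$. So one of the two forms satisfies \eqref{marked} with probability at least $1/4$. Raise its parameter by $2\kappa\Delta_k$ and lower the other by $\kappa\Delta_k$. This completes the induction.

The limits $t=\lim t_k$ and $s=\lim s_k$ satisfy $t+s=1$ and $|t-t_k|,|s-s_k|\le2\Delta_k$. Their defects at level $k$ therefore have $L^p$ norm at most $p^C\Delta_k$. The two forms are now negatives of each other, so at level $k$
\[
\EE\sup_{[\nu]_J\le1}|sA_J(\nu)-tB_J(\nu)|\le C\Delta_ka(|J|).
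\]
Taking $\nu=d_J$ and $k\to\infty$ shows that $s,t\ge c$. With $\lambda(N_1,N_2)=s/t$, scale invariance gives
\begin{equation}\label{two}
\EE\sup_{[0,1]^2}|\rho_{N_2M^k}-\lambda(N_1,N_2)\rho_{N_1M^k}|\le C(1-\kappa)^ka(N_1M^k).
\end{equation}

In particular $\lambda(N_1,N_2)=\lim_kr_{N_2M^k}/r_{N_1M^k}$. This formula extends $\lambda$ to all $N_1,N_2\ge N_*$, with $\lambda(N_1,N_2)\lambda(N_2,N_3)=\lambda(N_1,N_3)$. Fix an integer $j\ge2$. Lemma \ref{crude} with $j$ blocks shows that the defects of $t$ and $s$ on intervals of length $jN_1M^k$ also tend to zero. Hence $\lambda(jN_1,jN_2)=\lambda(N_1,N_2)$. So $\lambda$ is a multiplicative function of the rational number $N_2/N_1$, bounded above and below on $[1,2]$. It follows that $\lambda(N_1,N_2)=(N_2/N_1)^\delta$ for some $\delta$.

Apply \eqref{two} with $N_2=2N_1$ and $N_1$ a power of $2$ in $[N_*,MN_*)$. This gives the first estimate of the proposition. Hence $a(\ell)$ is comparable to $\ell^\delta$, and $\delta\in[\alpha,1]$. It also shows that $2^{-\delta n}\rho_{2^n}$ converges to a limit $\rho$, with expected uniform error at most $C2^{-\gamma n}$.

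Finally, let $2^n$ divide $N$, where we may assume $n\ge C$. Write $N=N_1M^k$ with $N_1\ge N_*$ and $k\ge n/\log_2M-C$. Applying \eqref{two} with $N_2$ a power of $2$ gives the second estimate. \qed

\section{The estimates of derivatives in $\beta$}\label{s4}

The function $r_N$ is a polynomial in finitely many $e^{-\beta\mu_{ij}}$, so it is entire in $\beta$. This section proves the following bounds.

\begin{proposition}\label{deriv}
For $n,k\ge1$ and $N=2^n$,
\begin{equation}\label{upper}
|(\log r_N)^{(k)}(\beta)|\le(C(n+k))^{Ck},
\end{equation}
and
\begin{equation}\label{lower}
(\log r_N)'(\beta)\le-cn+C.
\end{equation}
\end{proposition}

Let $\omega$ be the graph on $[0,N)$. In this section $\cD$ is its energy, and $\mathcal P$ is the set of pairs of vertices which are not edges of $\omega$. For $F\subset\mathcal P$ and $g\in\mathcal P\setminus F$, let $\varrho_g(F)$ be $1$ plus the resistance between the ends of $g$ in $\omega\cup F$. Note that $\mu_g\le\log(4/3)<1$.

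\begin{lemma}\label{frame}
There is a random variable $\cK_k\ge1$ with $\|\cK_k\|_p\le k(n+p)^C$ such that
\begin{equation}\label{frameineq}
\sum_{g\in\mathcal P\setminus F}\frac{\mu_g|\nabla_gv|^2}{\varrho_g(F)}\le\cK_k\cD(v)
\end{equation}
for all functions $v$ and all $F\subset\mathcal P$ with $\#F\le k$.
\end{lemma}

\begin{proof}
Let $\cK$ be the maximum of $D_*(J)$ over the dyadic intervals $J\subset[0,N)$, and of $\#U(J)$ over those of length at least $\ell_0$. Then $\|\cK\|_p\le(n+p)^C$.

Fix $F$ and a vertex $x$. Call $y$ \emph{exceptional} at a dyadic length $\ell\ge\ell_0$ if $U(J)$ contains $x$ or an end of a pair in $F$, where $J$ is the dyadic interval of length $\ell$ containing $y$. By the symmetry of $U$, there are at most $(2k+1)\cK\ell$ exceptional vertices. If $y$ is not exceptional, then $\varphi_J$ equals $1$ at $y$, equals $0$ at $x$, and has no gradient on $F$. So $\varrho_{xy}(F)\ge c\,a(\ell)/\cK$.

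Let $L\le N$ be dyadic. Sort the vertices $y$ with $|x-y|\le L$ by the largest $\ell\le L$, if any, at which they are not exceptional. Since $\varrho\ge1$ and $\ell/a(\ell)$ is nondecreasing along dyadic lengths,
\[
\sum_{y:|x-y|\le L}\frac1{\varrho_{xy}(F)}\le Ck\cK^2\sum_{\text{dyadic }\ell\le L}\frac{\ell}{a(\ell)}\le Ckn\cK^2\frac L{a(L)}.
\]
A pair $g=\{x,y\}$ with $L/2<|x-y|\le L$ lies in a union $Q$ of at most two adjacent dyadic intervals of length $L$. It has $\mu_g\le CL^{-2}$ and $|\nabla_gv|^2\le2\cK a(L)\cD_Q(v)$. Summing over $y$, then $x\in Q$, then $Q$ and $L$ proves \eqref{frameineq} with $\cK_k=Ckn^2\cK^3$.
\end{proof}

Let $u^F$ be the potential, modulo constants, of the unit current from $0$ to $N-1$ in $\omega\cup F$. Put $R^F=u^F(0)-u^F(N-1)$. Define the iterated difference $\partial_Fu=\sum_{G\subset F}(-1)^{\#(F\setminus G)}u^G$, and define $\partial_FR$ in the same way. We write $\lambda^G=\prod_{g\in G}\lambda_g$, and likewise $\mu^G$.

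\begin{lemma}\label{diff}
For complex numbers with $|\lambda_g|\le\mu_g$ and for $j\le k$,
\[
\Big|\sum_{G\subset\mathcal P,\ \#G=j}\lambda^G\partial_GR\Big|\le(Ck^3\cK_k)^jR^\varnothing.
\]
\end{lemma}

\begin{proof}
Orient each pair $e=(x,y)$ and put $b_e=\mathbf 1_x-\mathbf 1_y$. Let $\mathbf L$ be the Laplacian of $\omega$, and $\mathbf G$ its inverse on vectors of sum zero. We have $\mathbf Lu^F+\sum_{e\in F}b_e\nabla_eu^F=\mathbf 1_0-\mathbf 1_{N-1}$. Taking differences gives, for $F\ne\varnothing$,
\begin{equation}\label{differenced}
\mathbf L\partial_Fu+\sum_{e\in F}b_e\nabla_e(\partial_Fu+\partial_{F\setminus e}u)=0.
\end{equation}
For $F\subset\mathcal P$ and $e\in F$, define
\begin{gather*}
w_{j,F}=\sum_{G\subset\mathcal P\setminus F,\ \#G=j}\lambda^G\partial_{F\cup G}u,\\
v_{j,F}(e)=\nabla_e(w_{j,F\setminus e}-\lambda_ew_{j-1,F}),\qquad\iota_{j,F}(e)=\nabla_ew_{j,F}+v_{j,F}(e).
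\end{gather*}
Terms with a negative index are zero. Multiply \eqref{differenced} for $F\cup G$ by $\lambda^G$ and sum over $G$. For $j+\#F\ge1$ this gives
\[
\mathbf Lw_{j,F}+\sum_{e\in F}\iota_{j,F}(e)b_e+\sigma=0,\qquad\text{where}\quad\sigma=\sum_{g\in\mathcal P\setminus F}\lambda_g\,\iota_{j-1,F\cup g}(g)\,b_g.
\]

Fix $j$ and $F$ with $1\le j+\#F\le k$, and drop these subscripts. Let $\mathbf b$ be the matrix with columns $b_e$, $e\in F$. Put $\Gamma=\mathbf b^*\mathbf G\mathbf b$ and $\mathbf H=(1+\Gamma)^{-1}$. Then
\[
w=-\mathbf G(\sigma+\mathbf b\iota),\qquad\iota=\mathbf H(v-\mathbf b^*\mathbf G\sigma).
\]
The inverse Laplacian of $\omega\cup F$ is $\mathbf G-\mathbf G\mathbf b\mathbf H\mathbf b^*\mathbf G$, so $\mathbf G\mathbf b\mathbf H\mathbf b^*\mathbf G\le\mathbf G$. The same identity for $F\setminus e$ and the Schur complement formula give $\mathbf H_{ee}=1/\varrho_e(F\setminus e)$. By the Cauchy--Schwarz inequality,
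\begin{gather*}
\iota^*(1+\Gamma)\iota\le2k\sum_{e\in F}\frac{|v(e)|^2}{\varrho_e(F\setminus e)}+2\sigma^*\mathbf G\sigma,\\
\varrho_e(F\setminus e)|\iota(e)|^2\le\iota^*(1+\Gamma)\iota,\qquad\cD(w)\le2\sigma^*\mathbf G\sigma+2\iota^*\Gamma\iota.
\end{gather*}
Since $\sigma^*\mathbf G\sigma=\sup_f|\langle\sigma,f\rangle|^2/\cD(f)$, the inequality \eqref{frameineq} gives
\[
\sigma^*\mathbf G\sigma\le\cK_k\sum_{g\in\mathcal P\setminus F}\mu_g\varrho_g(F)|\iota_{j-1,F\cup g}(g)|^2.
\]

Now put
\[
z_{j,l}=\sum_{\#F=l}\mu^F\Big(\cD(w_{j,F})+\sum_{e\in F}\varrho_e(F\setminus e)|\iota_{j,F}(e)|^2\Big),
\]
and sum the preceding bounds with weights $\mu^F$. For the first term of $v(e)$, apply \eqref{frameineq} to the sum over $e$ with $F\setminus e$ fixed. For the second, use $|\lambda_e|^2\le\mu_e$ and a single term of \eqref{frameineq}. We obtain
\[
z_{j,l}\le Ck^3\cK_k\,(z_{j,l-1}+z_{j-1,l}+z_{j-1,l+1})\qquad\text{for }1\le j+l\le k.
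\]
In each term on the right, $2j+l$ is smaller and $j+l$ is no larger. Since $z_{0,0}=R^\varnothing$, induction gives $\cD(w_{j,\varnothing})\le(Ck^3\cK_k)^{2j}R^\varnothing$. The sum in the lemma equals $w_{j,\varnothing}(0)-w_{j,\varnothing}(N-1)$, whose modulus is at most $(R^\varnothing\cD(w_{j,\varnothing}))^{1/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{upper} in Proposition \ref{deriv}]
For $z\ge0$, the model at $\beta+z$ is obtained from $\omega$ by adding each $g\in\mathcal P$ independently with probability $\lambda_g(z)=1-e^{-z\mu_g}$. Hence
\[
r_N(\beta+z)=\EE\sum_{G\subset\mathcal P}\lambda(z)^G\partial_GR.
\]
Both sides are entire in $z$. The terms with $\#G>k$ do not affect the coefficient of $z^k$, and $|\lambda_g(z)|\le\mu_g$ for $|z|=1/2$. By Cauchy's estimate, Lemmas \ref{frame} and \ref{diff}, and Proposition \ref{apriori},
\[
|r_N^{(k)}|/k!\le2^k(k+1)\,\EE\big[(Ck^3\cK_k)^kR^\varnothing\big]\le(C(n+k))^{Ck}r_N.
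\]
Put $x=(C(n+k))^C$. Up to order $k$, the series of $\log(r_N(\beta+z)/r_N(\beta))$ is then dominated coefficientwise by $-\log(1-\sum_{j\ge1}(xz)^j)$. The $k$-th coefficient of this series is at most $(2x)^k$, and \eqref{upper} follows.
\end{proof}

\begin{proof}[Proof of \eqref{lower} in Proposition \ref{deriv}]
We show that a positive proportion of the scales each contribute a constant. Take $h=1$, let $M$ be a large power of $2$, and let $\ell$ be a power of $2$ which is large in terms of $M$. For an interval $I$ made of blocks $J$ of length $\ell$, put
\[
P_I(\nu)=\sum_J\frac{\Var_J(u)}{D(J)},
\]
where $u$ is the potential of $\nu$ in $I$. Then $0\le P\le A$, and $P$ is exactly additive under division into blocks of length divisible by $\ell$. So $(P,A)$ is admissible by \eqref{glue}.

Put $\ell_*=M\ell$ and $t_0=\Delta_0=K^{-3}$, and let $|I|=\ell_*$. If $\cK\le K$ and $[\nu]_I\le1$, then Lemma \ref{decomp}(3) gives
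\[
A_I(\nu)-\cY\le E\le KaS^2\le K^2(a+V/a)\le K^2a+K^3P_I(\nu).
\]
So $Z^{t_0}(I)\le(a+\cY)/a(\ell_*)$ on this event. We always have $Z^{t_0}(I)\le Ct_0D_*(I)$. By \eqref{Ktail}, $t_0$ is therefore $\Delta_0$-accurate at level $0$.

Iterate Proposition \ref{step}(1) with $\Delta_k=2^{-k}\Delta_0$. At every level $k$ we get a $\Delta_k$-accurate number $t_k\ge(1-2\kappa)t_0\ge t_0/2$. Hence, for $N=\ell M^{k+1}$ and $I=[0,N)$,
\begin{equation}\label{eachscale}
\EE P_I(d_I)\ge\tfrac12t_0r_N-M^{-c_*}t_0a(N)\ge\tfrac14t_0r_N.
\end{equation}
From now on $M$ and $t_0$ are constants.

Let $u=u^\varnothing$. Adding the edge $g$ lowers the resistance by $|\nabla_gu|^2/\varrho_g(\varnothing)$, so
\[
-r_N'=\EE\sum_{g\in\mathcal P}\frac{\mu_g|\nabla_gu|^2}{\varrho_g(\varnothing)}.
\]
Consider the pairs $g$ of length at least $\ell/8$ inside a block $J$ of length $\ell$. They have $\mu_g\ge\ell^{-2}$ and $\varrho_g(\varnothing)\le D(J)$. Comparing any two points of $J$ through a third point distant from both gives $\Var_J(u)\le C\ell^{-2}\sum_g|\nabla_gu|^2$, with the sum over these pairs. Those which are edges of $\omega$ contribute at most $\cD_J(u)$ to the sum. By \eqref{eachscale}, the pairs considered thus contribute to $-r_N'$ at least
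\[
c\,\EE P_I(d_I)-\ell^{-2}r_N\ge c\,r_N,
\]
provided $\ell\ge C$. The lengths $\ell=N/M,N/M^2,\dots$ involve disjoint sets of pairs, and at least $cn-C$ of them are large enough. This proves \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We take $\delta$ from Proposition \ref{rate}. It equals $\lim_nn^{-1}\log_2r_{2^n}$, so it does not depend on the choice of $[\beta_0,\beta_1]$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\mathcal T\subset[0,1]$ consist of $0$, $1$ and the ends in $[0,1]$ of the chords leaving $[0,1]$. For $Q\subset[0,1]$ and a bounded function $f$ on $[0,1]^2$, put
\[
\Psi(f,Q)=\inf_{\pi,\pi'}\Big\{-\frac12\iint f\,\dd(\pi-\pi')\,\dd(\pi-\pi')\Big\},
\]
where $\pi$ and $\pi'$ are finitely supported probability measures on $Q$ and $\mathcal T$. The map $\Psi$ is $2$-Lipschitz in $f$ for the uniform norm. For $f=\rho_L$, the expression in braces is the energy of the current flow of $\pi-\pi'$.

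Let $Q\subset I$ be intervals of $\ZZ$, and let $L=|I|$. Rescale $I$ to $[0,1)$, and let $\widehat Q$ be the image of $Q$. Then
\begin{equation}\label{psi}
\Psi(\rho_L,\widehat Q)\le R(Q,I^c)\le\Psi(\rho_L,\widehat Q)+1.
\end{equation}
Indeed, the unit current from $Q$ to $I^c$, restricted to $I$, has divergence of the form $\pi-\pi'$. Conversely, a flow in $I$ with such a divergence extends to $I^c$ along exit edges, at an extra energy of at most $1$. Also, if $\widehat Q$ is replaced by a set within Hausdorff distance $\eps\ge1/L$, we can move $\pi$ accordingly. This changes $\Psi(\rho_L,\widehat Q)$ by at most $CD_*(I)a(L)\eps^{\alpha/4}$.

We may assume that $N$ is large. Choose $n$ with $2^n\le\sqrt N<2^{n+1}$. Choose intervals $I_-\subset[-2N,2N]\subset I_+$ whose lengths are divisible by $2^n$ and differ by at most $2^n$. Then
\[
R([-N,N],I_-^c)\le R_N'\le R([-N,N],I_+^c).
\]
After rescaling $I_\pm$, the set $[-N,N]$ is within distance $CN^{-1/2}$ of $[1/4,3/4]$. Put $X''=4^\delta\Psi(\rho,[1/4,3/4])$. By \eqref{psi} and Proposition \ref{rate}, after decreasing $\gamma$, the laws of both bounds divided by $N^\delta$ are within $d_W$-distance $CN^{-\gamma}$ of $\mathcal L(X'')$. In particular their means differ by at most $CN^{-\gamma}$. Hence
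\[
d_W\big(\mathcal L(N^{-\delta}R_N'),\mathcal L(X'')\big)\le CN^{-\gamma}.
\]
The same argument proves the assertion for $R_N$, with $X_\beta=2^\delta\Psi(\rho,\{1/2\})$.

Off $\mathcal N_N$ we have $R_N'\le1$. Moreover $\PP[\mathcal N_N]=(N/(3N+1))^{2\beta}=9^{-\beta}+O(1/N)$. So every $1$-Lipschitz function $f$ with $f(0)=0$ satisfies
\[
\big|\EE[f(N^{-\delta}R'_N)\mid\mathcal N_N]-9^\beta\,\EE f(X'')\big|\le CN^{-\gamma}.
\]
The conditional laws therefore converge in $d_W$ at the stated rate. Let $X'_\beta$ have the limiting law.

It remains to show that the limits are positive. Apply Proposition \ref{cluster} to $J=[0,\lfloor\eps N\rfloor)$. With probability at least $1-C\sqrt\eps$, the set $U(J)$ lies in $[-N,N]$ and has at most $1/\eps$ blocks. Then $R_N\ge1/\cD(\varphi_J)\ge c\eps^2N^\delta$. Hence $X_\beta>0$ almost surely.

By Proposition \ref{apriori}(3), both components of $[-2N,2N]\setminus[-N,N]$ are $c_\eps a(N)$-good with conditional probability at least $1-C\eps$ given $\mathcal N_N$, for large $N$. Label by $1$ exactly the terminals leading to $[-N,N]$. The resulting test function gives $R'_N\ge c_\eps a(N)/2$. Hence $X'_\beta>0$ almost surely.
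\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $h_n=\log_2(r_{2^{n+1}}/r_{2^n})$ and $f_n=h_{n+1}-h_n$. Propositions \ref{rate} and \ref{deriv}, applied on $[\beta_0,\beta_1+1]$, give
\[
|f_n|\le C2^{-\gamma n},\qquad|f_n^{(k+1)}|\le(C(n+k))^{Ck}\quad(k\ge1)
\]
on that interval. The $k$-th forward difference of $f_n$ at $\beta$ with step $s$ equals $s^kf_n^{(k)}(\xi)$ for some $\xi\in[\beta,\beta+ks]$. Take $s=k^{-1}2^{-\gamma n/(2k)}$. For $\beta\in[\beta_0,\beta_1]$ we get
\begin{align*}
|f_n^{(k)}(\beta)|&\le(2/s)^k\sup|f_n|+ks\sup|f_n^{(k+1)}|\\
&\le C(2k)^k2^{-\gamma n/2}+2^{-\gamma n/(2k)}(C(n+k))^{Ck}.
\end{align*}
The sum of the right side over $n$ is at most $(Ck)^{Ck}$. Hence $\delta=h_1+\sum_{n\ge1}f_n$ is infinitely differentiable and obeys the stated bound, and $h_n'\to\delta'$. By \eqref{lower},
\[
\delta'(\beta)=\lim_{n\to\infty}\frac1n\sum_{i=1}^{n-1}h_i'(\beta)=\lim_{n\to\infty}\frac{(\log r_{2^n})'(\beta)}{n\log2}\le-c.
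\]
Finally, $\delta$ takes values in $(0,1]$ and is strictly decreasing on $(0,\infty)$, so $\delta<1$.
\end{proof}

\end{document}
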